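\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assume}[theorem]{Basic Assumptions}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}
\newcommand{\Y}{\mathbf Y}
\newcommand{\V}{\mathcal V}
\newcommand{\Tp}{\mathcal T}
\newcommand{\D}{\mathrm D}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\Clo}{Clo}
\newcommand{\Omax}[1]{\mathrm{max}_{\M}\,\Omega^{-1}(#1)}

\begin{document}

\title{Piggyback dualities without joint surjectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The piggyback duality and co-duality theorems of Davey, Haviar and Priestley transfer a natural duality from a base prevariety to a prevariety of structures having reducts in it. We prove both theorems, for one carrier map or several, by a single argument of less than a page. The existing proof shows that the carriers reach every point of the base dual. Ours works on the part they reach and then extends by injectivity. As a result the base duality need not be full, and separation of points suffices. We also identify a convention about the empty relation on which the co-duality theorem depends.
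\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives a short proof of the two principal results of Davey, Haviar and Priestley \cite{DHP}, the Piggyback Duality Theorem and the Piggyback Co-duality Theorem. They are restated together, with their single-carrier versions, as Theorem~\ref{thm:DHP}. We obtain them from Theorem~\ref{thm:main}, which has weaker hypotheses and is proved directly from the definitions.

Piggybacking was introduced by Davey and Werner \cite{DW85,DW86} and extended to several carriers and several sorts by Davey and Priestley \cite{DP87}. One seeks a duality for the prevariety generated by a structure $\M$, given a duality for the prevariety generated by a base structure $\N$. The link is a reduct $\M^\flat$ together with a set $\Omega$ of morphisms $\M^\flat\to\N$, called carriers. The task is to show that every morphism $\alpha$ from the dual $\D(\A)$ of a structure $\A$ into the alter ego of $\M$ is an evaluation. To do so, one transports $\alpha$ to the base dual $\HH(\A^\flat)$ by the rule
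\[
d(\omega\circ x)=\omega(\alpha(x))\qquad(\omega\in\Omega,\ x\in\D(\A)).
\]

In \cite{DHP} this rule is made to define $d$ on all of $\HH(\A^\flat)$. That requires \emph{joint surjectivity}: every point of $\HH(\A^\flat)$ must have the form $\omega\circ x$. Joint surjectivity is derived from a density lemma, modelled on \cite[Proposition~1.11]{DP87}, which uses both fullness and injectivity in the base. The whole proof draws on nine lemmas. The proof for bounded distributive lattices in \cite[Section~7.2]{CD98} also passes through joint surjectivity, as does the later treatment of unbounded distributive lattices by Cabrer and Priestley \cite{CP}.

Our point is that this part of the argument can be deleted. The points $\omega\circ x$ form a substructure on which $d$ is a morphism, and injectivity, which is already a hypothesis, extends $d$ to the whole base dual. It does not matter whether the extension is unique. One identity then replaces the case distinctions concerning operations, and the duality and co-duality theorems have the same proof, apart from one compactness step.

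The formula for $d$, the use of maximal subuniverses and the final separation step all come from the piggyback literature. That a duality and injectivity together interpolate morphisms on substructures is a familiar principle \cite[Chapter~2]{CD98}. The closest precedent we know is \cite[Lemma~6.11]{DHP}, which is linked there to an application in \cite[3.8]{DW85}. That lemma also extends $d$ from a subset, but it assumes that the extension exists and that the subset generates the base dual. For \cite{DW85,DW86,DP87} we rely on the accounts in \cite{DHP,CP}, and we claim no priority for the use of injectivity in Davey and Werner's setting of algebras with one carrier.

The paper is arranged as follows. Section~\ref{sec:setting} fixes the definitions and Section~\ref{sec:results} states the theorems. Section~\ref{sec:lattices} contains an application in which joint surjectivity can fail, and an example concerning the empty structure. The proofs are in Section~\ref{sec:proofs}, which does not depend on Section~\ref{sec:lattices}.

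We do not treat multisorted dualities. Nor do we reprove the strong duality theorems of \cite{DHP}, whose conclusions themselves include a surjectivity statement.

\section{The setting}\label{sec:setting}

We follow \cite{D06} and \cite[Section~2]{DHP}, but arrange the definitions so that either side may carry the topology.

A \emph{structure} $\M$ is a set $M$ with finitary total operations, possibly nullary, and non-empty finitary relations. It may also carry a compact Hausdorff topology, for which its operations need not be continuous. Morphisms preserve the operations and relations, and are continuous when topologies are present. We write $\Clo_1(\M)$ for the set of unary term functions. A \emph{subuniverse} is any subset closed under the operations. In particular, $\varnothing$ is a subuniverse when there are no nullary operations.

If $\M$ has no topology, let $\V(\M)=\mathbb{ISP}(\M)$. This consists of the copies of non-empty substructures of powers of $\M$, including the one-element power $\M^\varnothing$. If $\M$ has a topology, let $\V(\M)=\mathbb{IS}_{\mathrm c}\mathbb P^+(\M)$. This consists of the copies of closed, possibly empty, substructures of non-zero powers of $\M$. We call $\M$ \emph{injective} if morphisms into $\M$ extend along all embeddings in $\V(\M)$.

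A \emph{compatible pair} $(\M,\M')$ consists of two structures on the same set, exactly one of which has a topology, such that
\begin{itemize}
\item the operations of each preserve the operations and relations of the other;
\item the structure without topology has continuous operations and closed relations.
\end{itemize}
For $\A\in\V(\M)$, the morphisms $\A\to\M$ then form a substructure $\D(\A)$ of $(\M')^A$ that belongs to $\V(\M')$. Each $a\in A$ gives an \emph{evaluation} $x\mapsto x(a)$ from $\D(\A)$ to $\M'$. Since $\A$ embeds in a power of $\M$, the evaluations embed $\A$ in its second dual. We say that $\M'$ \emph{dualises} $\M$ if this embedding is always an isomorphism. Equivalently, for all $\A\in\V(\M)$, every morphism $\D(\A)\to\M'$ is an evaluation.

Let $s$ be a subuniverse of $\M^n$, closed if $\M$ has a topology. Then $\M'$ \emph{entails} $s$ if, for all $\A\in\V(\M)$, every morphism $\D(\A)\to\M'$ preserves $s$, where $s$ is interpreted pointwise on $\D(\A)$. Given $\Omega\subseteq N^M$ and $r\subseteq N^n$, let $\Omax{r}$ be the set of subuniverses of $\M^n$ that are maximal among those contained in
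\[
(\omega_1,\dots,\omega_n)^{-1}(r)=\{\,(m_1,\dots,m_n)\mid(\omega_1(m_1),\dots,\omega_n(m_n))\in r\,\},
\]
for some choice of $\omega_1,\dots,\omega_n\in\Omega$. The equality relation on $N$ is denoted by $\Delta_N$.

A \emph{structural reduct} $\M^\flat$ of $\M$ has the same underlying set and topology. Its operations are term functions of $\M$, and its relations are defined by finite conjunctions of atomic formulas. The same terms and formulas define $\A^\flat$ for each $\A\in\V(\M)$, and morphisms remain morphisms between the reducts. If $\M^\flat\in\V(\N)$, then $\A^\flat\in\V(\N)$, because $\A^\flat$ embeds in a power of $\M^\flat$.

Two further terms are needed only to quote the results of \cite{DHP}. A set of morphisms $\M^\flat\to\N$ \emph{separates the structure} $\M^\flat$ if it induces an embedding of $\M^\flat$ into a power of $\N$. A structure has \emph{named constants} if the value of each constant unary term function is the value of a nullary term function.

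\section{The piggyback theorems}\label{sec:results}

As in \cite{DHP}, the tags (D) and (coD) distinguish duality from co-duality.

\begin{assume}\label{basic}\
\begin{itemize}
\item $(\M,\M')$ and $(\N,\N')$ are compatible pairs, with $|M|\geq2$ and with dual functors $\D$ and $\HH$. In case (D) the topologies are on $\M'$ and $\N'$. In case (coD) they are on $\M$ and $\N$.
\item $\N'$ dualises $\N$ and is injective. Its sets of operations and relations are $G$ and $R$.
\item $\M$ has a structural reduct $\M^\flat\in\V(\N)$, and $\Omega$ is a set of morphisms $\M^\flat\to\N$. In case (D), $\Omega$ is finite and its members are continuous.
\end{itemize}
\end{assume}

\begin{theorem}[Piggyback Theorem]\label{thm:main}
Under the Basic Assumptions, $\M'$ dualises $\M$ if the following three conditions hold.
\begin{itemize}
\item[(S)] The maps $\omega\circ t$, for $\omega\in\Omega$ and $t\in\Clo_1(\M')$, separate the points of $M$.
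\item[(O)] For each $g\in G$, of arity $n\geq0$, and all $\omega_1,\dots,\omega_n\in\Omega$, there are $\omega\in\Omega$ and an $n$-ary term function $t$ of $\M'$ such that
\[
g(\omega_1(m_1),\dots,\omega_n(m_n))=\omega(t(m_1,\dots,m_n))\quad\text{for all }m_1,\dots,m_n\in M.
\]
\item[(R)] $\M'$ entails every member of $\Omax{r}$, for each $r\in R\cup\{\Delta_N\}$.
\end{itemize}
If $R$ contains a reflexive, antisymmetric binary relation, then the case $r=\Delta_N$ of \textup{(R)} may be omitted.
\end{theorem}

Case (D) of the next statement comprises Theorems 3.2 and 3.3 of \cite{DHP}, with $\M'$ and $\N'$ as the alter egos. Case (coD) comprises Theorems 3.4 and 3.5, with $\M$ and $\N$ as the alter egos.

\begin{theorem}[Piggyback Duality and Co-duality Theorems]\label{thm:DHP}
In addition to the Basic Assumptions, suppose that $\N$ dualises $\N'$ and is injective. In case \textup{(coD)}, suppose also that $\M$ has named constants and continuous operations. Then $\M'$ dualises $\M$ if the following conditions hold.
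\begin{itemize}
\item[(1)] The maps $\omega\circ t$, for $\omega\in\Omega$ and $t\in\Clo_1(\M')$, separate the structure $\M^\flat$.
\item[(2)] Either
\begin{itemize}
\item[(i)] $G=\varnothing$, or
\item[(ii)] $\M'$ has a structural reduct $(\M')^\flat\in\V(\N')$ such that each $\omega\in\Omega$ is a morphism $(\M')^\flat\to\N'$, and either $|\Omega|=1$ or all operations in $G$ have arity at most one.
\end{itemize}
\item[(3)] Both
\begin{itemize}
\item[(i)] $\M'$ entails every member of $\Omax{r}$, for each $r\in R$, and
\item[(ii)] either $\M'$ entails every member of $\Omax{\Delta_N}$, or $\Omega=\{\omega\}$ and the maps $\omega\circ t$, for $t\in\Clo_1(\M)$, separate the points of $M$.
\end{itemize}
\end{itemize}
\end{theorem}

The suppositions in the first two sentences of Theorem~\ref{thm:DHP}, beyond the Basic Assumptions, will not be used in its proof.

One convention needs comment. We allow $\varnothing$ to belong to $\Omax{r}$, in keeping with the presence of the empty structure in $\mathbb{IS}_{\mathrm c}\mathbb P^+(\M)$. The definition in \cite{DHP} can also be read as admitting only non-empty relations. The following result describes the effect of that reading.

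\begin{proposition}\label{prop:empty}
Suppose that the hypotheses of Theorem~\ref{thm:DHP} hold, with entailment required only for non-empty relations. Then every morphism $\D(\A)\to\M'$ is an evaluation, for every non-empty $\A\in\V(\M)$. Moreover, $\M'$ dualises $\M$ in case \textup{(D)}, and also in case \textup{(coD)} if \textup{(2)(ii)} holds or $M$ is finite.
\end{proposition}

In the one remaining case, the theorem so read can fail at $\A=\varnothing$; see Example~\ref{ex:empty}. Thus some such convention is necessary.

\section{Applications to lattice-based structures}\label{sec:lattices}

Throughout this section, $\{0\}$ and $\{1\}$ are unary relations, and $\underline0$ and $\underline1$ denote constant tuples.

\begin{theorem}[Piggybacking over unbounded distributive lattices]\label{thm:unbounded}
Let $(\M,\M')$ be a compatible pair, with $|M|\geq2$ and the topology on $\M'$. Assume that $\M$ has a distributive lattice $\langle M;\vee,\wedge\rangle$ as a structural reduct. Let $\Omega$ be a finite set of continuous lattice homomorphisms $M\to\{0,1\}$ satisfying \textup{(S)}. If $\M'$ entails every member of $\Omax{r}$ for $r\in\{\leq,\{0\},\{1\}\}$, then $\M'$ dualises $\M$.
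\end{theorem}

\begin{proof}
Put $\N=\langle\{0,1\};\vee,\wedge\rangle$ and $\N'=\langle\{0,1\};\leq,\{0\},\{1\},\Tp\rangle$, with $\Tp$ discrete. We repeat the standard argument for Priestley duality. Let $f$ be a morphism into $\N'$ from a closed subset of $\{0,1\}^I$, where $I\neq\varnothing$. The sets $U=f^{-1}(1)\cup\{\underline1\}$ and $W=f^{-1}(0)\cup\{\underline0\}$ are compact, and no member of $U$ lies below a member of $W$. So for $u\in U$ and $w\in W$, some projection is $1$ at $u$ and $0$ at $w$. Using compactness twice, we obtain a finite join of finite meets of projections that is $1$ on $U$ and $0$ on $W$.

Thus $f$ is the restriction of a lattice term function. It follows that $\N'$ is injective and dualises $\N$. Now apply Theorem~\ref{thm:main}, with $G=\varnothing$.
\end{proof}

This base duality is not full, since the dual of every lattice contains both constant maps, whereas $\N'$ has one-element substructures. Joint surjectivity can also fail. For instance, take $\M=\langle\{0,1\};\vee,\wedge,\neg\rangle$, let $\M'$ be the bare discrete space, and let $\Omega=\{\mathrm{id}\}$. The theorem applies, but neither constant map has the form $\omega\circ x$. In \cite{CP} the constant maps are reached through one-element subalgebras, with trivial sorts added when necessary.

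\begin{example}[The empty structure]\label{ex:empty}
We show that case (coD) of Theorem~\ref{thm:DHP} fails if entailment is required only for non-empty relations. The base is a variant of Banaschewski's duality \cite{Ban}:
\[
\N=\langle\{0,1\};\vee,\wedge,\{0\},\{1\},\Tp\rangle,\qquad
\N'=\langle\{0,1\};\leq,\{0\},\{1\}\rangle.
\]
We first check that each is injective and dualises the other. Let $\Y$ be a non-empty closed substructure of $\N^I$, where $I\neq\varnothing$. Then $Y$ is closed under non-empty joins and meets. Write $\pi_i$ for the projections on $Y$.

Every morphism $f\colon\Y\to\N$ is a projection. If $f$ is non-constant, then $p=\bigwedge f^{-1}(1)$ is not below $q=\bigvee f^{-1}(0)$, and $f=\pi_i$ for any $i$ with $p(i)=1$ and $q(i)=0$. If $f$ is constantly $0$, then $\bigvee Y\neq\underline1$, so some $\pi_i$ is constantly $0$. The other constant is treated dually. Hence $\N$ is injective and dualises $\N'$. (Only the one-element power of $\N'$ has an empty dual, and it is recovered from that dual.)

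Next let $u\colon\HH(\Y)\to\N'$ be a morphism, and put $y(i)=u(\pi_i)$. Each $\pi_i$ attains the value $y(i)$, as $u$ preserves $\{0\}$ and $\{1\}$. If $y(i)=1$, then $p_i=\bigwedge\pi_i^{-1}(1)$ satisfies $p_i\leq y$, as $u$ preserves order. So $y$ is the join of these $p_i$, or is $\bigwedge Y$ if there are none. Thus $y\in Y$, and $u$ is evaluation at $y$. There is no morphism $\HH(\varnothing)\to\N'$, so $\N'$ dualises $\N$. Finally, a morphism $f$ into $\N'$ from a substructure of a non-zero power of $\N'$ extends to that power: take the characteristic function of the up-set generated by $f^{-1}(1)\cup\{\underline1\}$. So $\N'$ is injective.

Now give the chain $M=\{0,1,2,\dots,\infty\}$ its order topology $\Tp$. Let $\sigma(m)=m+1$, with $\sigma(\infty)=\infty$, and put
\[
\M=\langle M;\vee,\wedge,\sigma,\{0\},\{\infty\},\Tp\rangle.
\]
The operations are continuous. The unary term functions are the powers of $\sigma$, so $\M$ has named constants vacuously. Let $\M'$ be the purely relational structure on $M$ whose relations are the non-empty closed subuniverses of $\M$ and $\M^2$. Obtain $\M^\flat$ by omitting $\sigma$, and let $\Omega=\{\omega_k\mid k\geq1\}$, where $\omega_k(m)=1$ exactly when $m\geq k$.

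The carriers embed $\M^\flat$ in a power of $\N$, so (1) and (2)(i) hold. The closure of a subuniverse is a subuniverse, so the maximal subuniverses in (3) are closed. The non-empty ones are therefore relations of $\M'$, and are entailed.

However, iterating $\sigma$ shows that every relation of $\M'$ contains $(\infty,\dots,\infty)$. So the map from the one-element structure $\D(\varnothing)$ to $\M'$ with value $\infty$ is a morphism, and it cannot be an evaluation. The relation that $\M'$ fails to entail is $\varnothing$, which is the only subuniverse contained in $\omega_1^{-1}(\{0\})$.
\end{example}

\section{Proofs of the piggyback theorems}\label{sec:proofs}

The first three steps below show that $d$ is a morphism on its natural domain. The fourth extends it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\A\in\V(\M)$ and let $\alpha\colon\D(\A)\to\M'$ be a morphism. Put
\[
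Z=\{\,\omega\circ x\mid\omega\in\Omega,\ x\in\D(\A)\,\}\subseteq\HH(\A^\flat).
\]
We claim that $Z$ forms a substructure of $\HH(\A^\flat)$ belonging to $\V(\N')$, and that
\[
d(\omega\circ x)=\omega(\alpha(x))
\]
defines a morphism from this substructure to $\N'$.

\emph{Step 1: relations.} Let $r\in R\cup\{\Delta_N\}$, and suppose that $(\omega_1\circ x_1,\dots,\omega_n\circ x_n)$ lies pointwise in $r$. Then
\[
\{\,(x_1(a),\dots,x_n(a))\mid a\in A\,\}
\]
is a subuniverse of $\M^n$ contained in $(\omega_1,\dots,\omega_n)^{-1}(r)$. By Zorn's Lemma it lies in a maximal such subuniverse $s$. By (R), $\alpha$ preserves $s$, so $(\alpha(x_1),\dots,\alpha(x_n))\in s$. Hence
\begin{equation}\label{eq:rel}
\bigl(\omega_1(\alpha(x_1)),\dots,\omega_n(\alpha(x_n))\bigr)\in r.
\end{equation}
For $r=\Delta_N$ this says that $d$ is well defined, and for $r\in R$ that $d$ preserves $r$. If some $r\in R$ is reflexive and antisymmetric, then the case of $\Delta_N$ follows by applying \eqref{eq:rel} to $r$ in both orders.

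\emph{Step 2: operations.} Given $g\in G$ and $\omega_i\circ x_i\in Z$, choose $\omega$ and $t$ as in (O). Then
\[
g(\omega_1\circ x_1,\dots,\omega_n\circ x_n)=\omega\circ t(x_1,\dots,x_n)\in Z.
\]
Since $\alpha$ preserves $t$, the value of $d$ at this point is
\[
\omega\bigl(t(\alpha(x_1),\dots,\alpha(x_n))\bigr)=g\bigl(d(\omega_1\circ x_1),\dots,d(\omega_n\circ x_n)\bigr).
\]
So $Z$ is a subuniverse and $d$ preserves the operations.

\emph{Step 3: membership of $\V(\N')$.} In case (D), the graph of $d$ is the union of the images of the compact space $\D(\A)$ under the finitely many continuous maps $x\mapsto(\omega\circ x,\omega(\alpha(x)))$. The graph is therefore compact, so $Z$ is closed and $d$ is continuous. In case (coD) we need only that $Z\neq\varnothing$. This holds because $\Omega\neq\varnothing$, by (S), and $\A$ embeds in a non-zero power of $\M$. The claim is proved.

\emph{Step 4: extension.} As $\N'$ is injective, $d$ extends to a morphism $\HH(\A^\flat)\to\N'$. As $\N'$ dualises $\N$, the extension is evaluation at some $a\in A$. Thus
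\[
\omega(\alpha(x))=\omega(x(a))\qquad\text{for all }\omega\in\Omega\text{ and }x\in\D(\A).
\]
Replace $x$ by $t\circ x$, where $t\in\Clo_1(\M')$. Since $\alpha$ preserves $t$, this gives $\omega(t(\alpha(x)))=\omega(t(x(a)))$. By (S), $\alpha(x)=x(a)$ for all $x$, so $\alpha$ is an evaluation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DHP}]
We check the conditions of Theorem~\ref{thm:main}. Condition (1) implies (S), and so $\Omega\neq\varnothing$.

Under (2)(i), condition (O) is vacuous. Under (2)(ii), the carriers $\omega_1,\dots,\omega_n$ in (O) are all equal. Take $\omega$ to be their common value, or any carrier if $n=0$, and take $t$ to be the interpretation of $g$ in $(\M')^\flat$.

Condition (3) is (R), apart from the second alternative in (3)(ii). Under that alternative, let $s$ be a subuniverse of $\M^2$ contained in $\ker\omega$. If $(b,c)\in s$, then $\omega(t(b))=\omega(t(c))$ for all $t\in\Clo_1(\M)$, so $b=c$. The only maximal such subuniverse is therefore $\Delta_M$, which is always entailed.
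\end{proof}

This completes the proof of the theorems of \cite{DHP}. It remains to deal with the other reading of their entailment conditions.

\begin{proof}[Proof of Proposition~\ref{prop:empty}]
If $A\neq\varnothing$, then the relation $s$ in Step~1 is non-empty, and the proofs above apply unchanged. This settles case (D). In case (coD), suppose that $\varnothing\in\V(\M)$ and that there is a morphism $\alpha\colon\D(\varnothing)\to\M'$, with value $m$. We derive a contradiction.

Under (2)(ii), composing $\alpha$ with a carrier gives a morphism $\HH(\varnothing)\to\N'$. This is impossible, because $\N'$ dualises $\N$.

If $M$ is finite, let $\C\in\V(\M)$ be the substructure of $\M^M$ with universe $\Clo_1(\M)$. The constant map $\D(\C)\to\M'$ with value $m$ is a morphism, since it factors through $\alpha$. As $C\neq\varnothing$, it is evaluation at some $t\in C$. Applying it to the projections shows that $t$ is constant. Since $\M$ has named constants, it has a nullary operation, contrary to $\varnothing\in\V(\M)$.
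\end{proof}

\end{document}
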